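\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Hilbert--P\'olya potentials]
{Hilbert--P\'olya potentials \\ and large gaps between zeta zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 34A55, 34B20, 34L40}
\keywords{Hilbert--P\'olya operator; Schr\"odinger operator; Dirac operator;
gaps between zeros; inverse spectral problem}

\begin{document}

\begin{abstract}
We study the question, raised by Lagarias (2009) and pursued by MacKay (2017)
and Rahm (2018), of what a Schr\"odinger potential on the half-line must look
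like if its eigenvalues are the squared ordinates of the zeros of the Riemann
zeta function. Weyl's law suggests a potential of size $e^{4x}$.
We prove unconditionally that no potential that is $O(e^{6.36x})$ has this
spectrum, whatever its sign or regularity. We also exclude all potentials
comparable to a single well, and all Dirac operators of the size suggested by
Weyl's law. In the opposite direction, if the Riemann Hypothesis holds and the
zeros are simple, we construct a real-analytic potential with this spectrum and
the least possible order of growth. An exponentially bounded potential exists
if and only if the Riemann Hypothesis holds, the zeros are simple, and the
normalized gaps between them are bounded.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{Historical Background and Motivation}

For a real function $V\in L^1_{\rm loc}(0,\infty)$, consider the differential
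expression
\begin{equation}\label{eq:H}
-\frac{d^2}{dx^2}+V(x).
\end{equation}
By a \emph{realization} of \eqref{eq:H} we mean a self-adjoint operator in $L^2$
obtained from it by imposing separated boundary conditions where these are
needed. Let $\mathcal Z$ be the multiset of complex numbers $\gamma$ such that
$1/2+i\gamma$ is a nontrivial zero of $\zeta(s)$. We call $V$ a
\emph{Hilbert--P\'olya potential} if some realization has purely discrete
spectrum whose eigenvalues, counted with multiplicity, are
\begin{equation}\label{eq:list}
\gamma^2\qquad(\gamma\in\mathcal Z,\ \re\gamma>0).
\end{equation}
The eigenvalues of a realization are real and simple, and $\zeta(s)$ does not
vanish on $(0,1)$. Hence the existence of such a potential implies the Riemann
Hypothesis (RH) and the simplicity of the zeros.

The natural first approximation goes back to P\'olya \cite{Po26}. The squares of
the zeros of the Bessel function $z\mapsto K_{iz/2}(2\pi)$ are the Dirichlet
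eigenvalues for
\[
V_0(x)=16\pi^2e^{4x},
\]
and their counting function has the same two main terms as that of
\eqref{eq:list}. Lagarias \cite{La09} extended this to the Morse potentials
$V_0+be^{2x}$. Starting from the de Branges spaces attached to $\zeta(s)$, he
asked what a true Hilbert--P\'olya potential would be. He expected that it might
be highly singular, perhaps only a distribution \cite[Sections 1.2--1.3]{La09}.

Two later papers took up the question; we quote them in the normalization
\eqref{eq:list}. MacKay \cite[Section 2]{Mac17} derived the size $e^{4x}$ from
the semiclassical counting formula. Using the WKB method, he argued that
sufficiently smooth wells have eigenvalues that are too regularly spaced, and he
suspected that locally integrable confining potentials fail altogether.
Rahm \cite{Ra18} proved that perturbations of $V_0$ of size $O(e^{2x})$ change the
counting function by only $O(1)$, which is too little. He also proved that
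perturbations of one sign and of size at least $e^{(2+\epsilon)x}$ change it by too
much. He pointed out that these two cases are not exhaustive, and he too expected
a Hilbert--P\'olya potential to be singular.

The main case left open is that of oscillating perturbations. Such a perturbation
can be as large as $V_0$ itself while having little effect on the counting
function, and the WKB method does not apply to it. We settle this case by using
the large gaps between consecutive zeros in place of the counting function. These
gaps turn out to be the only obstruction to exponential growth.

\subsection{Main Results}

Let $0<t_1<t_2<\cdots$ be the distinct positive ordinates of the zeros on the
critical line, and put
\[
\Lambda:=\limsup_{n\to\infty}\frac{(t_{n+1}-t_n)\log t_n}{2\pi}.
\]
Bui and Milinovich \cite{BM18} proved unconditionally that $\Lambda>3.18$.
It has been expected since the work of Montgomery \cite{Mo73} that
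$\Lambda=\infty$. We measure the size of a potential by its exponent
\[
\kappa(V):=\limsup_{x\to\infty}\frac1x\log\Bigl(1+\int_1^x|V(y)|\,dy\Bigr).
\]
Thus $\kappa(V)=4$ for all the Morse potentials.

\begin{theorem}\label{thm1}
Suppose that the spectrum of some realization of \eqref{eq:H} is contained, above
some level, in $\{t_n^2\mid n\ge1\}$. Then
\[
\kappa(V)\ge2\Lambda>6.36 .
\]
In particular, no potential with $V(x)=O(e^{6.36x})$ as $x\to\infty$ is a
Hilbert--P\'olya potential.
\end{theorem}

No hypothesis is made on the zeros, on the sign or smoothness of $V$, or on the
behavior of $V$ at the origin. The theorem excludes all perturbations of $V_0$ of
size $O(V_0^{1.59})$, whereas \cite{Ra18} reaches $O(V_0^{1/2})$. Any larger lower
bound for $\Lambda$ (see \cite{DP26} for recent work under RH) improves the
exponent at once. The proof also shows that a potential with $\kappa(V)\le4$
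cannot match the zeros even to within half a mean spacing; see
Section~\ref{sec3_2}.

For potentials with the shape of a well, no bound on the growth is needed.

\begin{theorem}\label{thm2}
Let $(a,b)$ be any interval and let $V\in L^1_{\rm loc}(a,b)$ be real. Suppose that
\[
C^{-1}W-C\le V\le CW
\]
for some $C\ge1$ and some function $W:(a,b)\to[1,\infty)$ whose sublevel sets are
intervals. Then no realization of \eqref{eq:H} on $(a,b)$ has the spectrum
\eqref{eq:list}.
\end{theorem}

This confirms MacKay's suspicion for all such wells, one-sided or two-sided,
without any smoothness assumption.

One may instead look for a first-order operator whose eigenvalues are the
ordinates themselves; see \cite{Si14} and \cite[Section 1]{Mac17}. For a complex
function $q\in L^2_{\rm loc}[0,\infty)$ and $\alpha\in\R$, let $D$ be the
self-adjoint operator
\begin{equation}\label{eq:D}
D\binom uv=\binom{-iu'+qv}{iv'+\bar qu},\qquad u(0)=e^{2i\alpha}v(0),
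\end{equation}
in $L^2([0,\infty);\C^2)$. Here Weyl's law suggests $|q(x)|\sim4\pi e^{2x}$.

\begin{theorem}\label{thm3}
Assume RH. If the spectrum of $D$ is contained, above some level, in
$\{t_n\mid n\ge1\}$, then
\[
\liminf_{x\to\infty}\frac1x\log\int_0^x|q(y)|^2dy\ge420^{1/4}=4.527\ldots .
\]
Consequently, and unconditionally, no operator \eqref{eq:D} with
$q(x)=O(e^{2.26x})$ has spectrum $\mathcal Z$.
\end{theorem}

We next show that gaps also govern the converse problem. The following statement
holds for arbitrary sequences.

\begin{theorem}\label{thm4}
There is an absolute constant $c_0>0$ with the following property.
Let $0<k_1<k_2<\cdots$ tend to infinity, and suppose that
\[
G(T):=\sup\{k_{n+1}-k_n\mid k_{n+1}>T\}\longrightarrow0\qquad(T\to\infty).
\]
Then there is a real-analytic $V$ on $[0,\infty)$, in the limit point case at
infinity, whose Dirichlet spectrum is $\{k_n^2\mid n\ge1\}$ and which satisfies
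\begin{equation}\label{eq:upper}
|V(x)|\le1200\,T^2\qquad\text{for}\quad0\le x\le c_0/G(T)
\end{equation}
for all sufficiently large $T$.
\end{theorem}

The potential comes from the Gelfand--Levitan equation \cite{GL51} with suitable
norming constants. The point is the bound \eqref{eq:upper}. It does not depend on
how small the gaps may be, and it is polynomial in $T$ although the
Gelfand--Levitan operator may have an exponentially large inverse.

To state the consequence for $\zeta(s)$, define
\[
\omega(V):=\limsup_{x\to\infty}\frac{\log\log\bigl(3+\int_1^x|V|\bigr)}{\log x},
\qquad
\beta:=\liminf_{n\to\infty}\frac{-\log(t_{n+1}-t_n)}{\log\log t_n}.
\]
We call $\omega(V)$ the order of $V$.

\begin{corollary}\label{cor5}
Suppose that RH holds and that all zeros are simple. Then there is a
real-analytic Hilbert--P\'olya potential $V_*$ on $[0,\infty)$ with
$|V_*(x)|\le\exp\exp(O(x+1))$ such that every Hilbert--P\'olya potential $V$
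satisfies
\[
\omega(V)\ge\omega(V_*)=\frac1\beta,\qquad
\kappa(V)\ge2\Lambda\ge\frac{c_0}{2\pi}\,\kappa(V_*).
\]
Hence, unconditionally, the following statements are equivalent.
\begin{enumerate}
\item There is a Hilbert--P\'olya potential with $\kappa(V)<\infty$.
\item RH holds, all zeros are simple, and $\Lambda<\infty$.
\end{enumerate}
\end{corollary}

Thus a Hilbert--P\'olya potential need not be singular, but it must be far larger
than Weyl's law suggests. We do not exclude all exponential rates unconditionally.
By Corollary~\ref{cor5}, under RH and simplicity this is exactly the conjecture
$\Lambda=\infty$. We also note that $V_*$ is built from the zeros, so it is not
evidence for RH, and that we do not identify the canonical system of the particular
de Branges spaces considered in \cite{La09}.

\medskip

Section~\ref{sec2} collects the facts about zeros and about spectral theory that
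we need. Theorems~\ref{thm1} and~\ref{thm2} are deduced in Section~\ref{sec3} from
an upper bound for a single spectral gap. Section~\ref{sec4} proves
Theorem~\ref{thm3} by bounding the total length of the large gaps.
Theorem~\ref{thm4} is proved in Section~\ref{sec5} by means of positive quadrature
formulas and an a priori estimate of Marchenko type, and Corollary~\ref{cor5}
follows in Section~\ref{sec6}. Section~\ref{sec7} describes the growth predicted by
random matrix theory.

\section{Preliminaries}\label{sec2}

\subsection{Results on the zeros}

The number of $\gamma\in\mathcal Z$ with $0<\re\gamma<T$ is asymptotic to
$(T/2\pi)\log T$. Under RH, Littlewood's estimates give
\begin{equation}\label{eq:litt}
t_{n+1}-t_n\ll\frac1{\log\log t_n},\qquad Z(t)\ll_\epsilon t^\epsilon
\qquad(n,t\to\infty),
\end{equation}
where $Z$ is Hardy's function \cite[Chapter XIV]{Ti86}. We also use the fourth
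moments
\begin{equation}\label{eq:mom}
\int_0^TZ^4\,dt\sim\frac{T\log^4T}{2\pi^2},\qquad
\int_0^T(Z')^4\,dt\sim\frac{T\log^8T}{1120\pi^2}
\end{equation}
(see \cite[Chapter VII]{Ti86}, \cite{Co88} and \cite{Ha99}).

The next lemma is Hall's argument \cite{Ha99} for $\Lambda\ge(105/4)^{1/4}$,
arranged so as to show that large gaps are frequent.

\begin{lemma}\label{lem:hall}
Assume RH. Let $0<\mu<(105/4)^{1/4}$ and $\epsilon>0$. For all large $T$, the
intervals $(t_n,t_{n+1})$ that meet $(T,2T)$ and are longer than $2\pi\mu/\log T$
have total length at least $T^{1-\epsilon}$.
\end{lemma}

\begin{proof}
If a real $C^1$ function $y$ vanishes at both ends of an interval of length $g$,
then $\int y^4\le\frac43(g/\pi)^4\int(y')^4$ over that interval
\cite[Theorem 256]{HLP}. All gaps meeting $(T,2T)$ lie in $[T-1,2T+1]$. By
\eqref{eq:mom}, those of length at most $2\pi\mu/\log T$ contribute to $\int Z^4$ at
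most
\[
\frac43\Bigl(\frac{2\mu}{\log T}\Bigr)^4\int_{T-1}^{2T+1}(Z')^4\,dt
\sim\frac{4\mu^4}{105}\int_T^{2T}Z^4\,dt .
\]
Since $4\mu^4<105$, the remaining gaps contribute $\gg T\log^4T$. Now use the bound
for $Z$ in \eqref{eq:litt}.
\end{proof}

\subsection{Gluing Weyl solutions}

Let $H$ be either a realization of \eqref{eq:H} on an interval or the operator
\eqref{eq:D}. For real $E$ in the resolvent set, the equation $Hy=Ey$ has nonzero
solutions $y_-(\cdot,E)$ and $y_+(\cdot,E)$ that lie in the domain of $H$ near the
left and the right endpoint, respectively. In the Schr\"odinger case they can be
taken real; see \cite[Chapter 9]{Te14}. By Cauchy data we mean $(y,y')$ in the
Schr\"odinger case and $(u,v)$ in the Dirac case. The following is the simplest
instance of the renormalized oscillation theory of Gesztesy, Simon and Teschl
\cite{GST96}.

\begin{lemma}\label{lem:glue}
Suppose that the closed interval with endpoints $E$ and $E'$ lies in the resolvent
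set of $H$. Then there is no point at which the Cauchy data of $y_-(\cdot,E)$ and
$y_+(\cdot,E')$ are proportional.
\end{lemma}

\begin{proof}
If $x_0$ were such a point, we could join $y_-(\cdot,E)$ on the left of $x_0$ to a
multiple of $y_+(\cdot,E')$ on the right. The resulting $\psi\ne0$ belongs to the
domain of $H$, and
\[
\Bigl\|\Bigl(H-\frac{E+E'}2\Bigr)\psi\Bigr\|=\frac{|E-E'|}2\,\|\psi\| .
\]
By the spectral theorem, the spectrum meets the interval.
\end{proof}

\subsection{The Gelfand--Levitan construction}

We recall the construction of \cite{GL51} in the form that we use. Put
$Sf(k):=\int_0^\infty f(x)\sin kx\,dx$. Let $\nu$ be a positive measure on
$(0,\infty)$ with $\nu((0,T])=O(T+1)$. Assume that its support contains an
unbounded increasing sequence whose gaps tend to zero. Let $\Phi$ be an even entire
function, real on $\R$, and put
\[
F(x,y):=\Phi(x-y)-\Phi(x+y).
\]
We say that $\Phi$ \emph{represents} $\nu$ if
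\begin{equation}\label{eq:rep}
\frac2\pi\int_0^\infty|Sf|^2d\nu
=\|f\|_2^2+\iint F(x,y)f(y)\overline{f(x)}\,dx\,dy
\end{equation}
for all $f\in C_c^\infty(0,\infty)$. By approximation, \eqref{eq:rep} then holds for
all $f\in L^2$ with bounded support. Let $\mathsf F_x$ be the operator on $L^2(0,x)$
with kernel $F$.

\begin{lemma}\label{lem:GL}
Suppose that $\Phi$ represents $\nu$. Then $R_x:=(I+\mathsf F_x)^{-1}$ exists for all
$x>0$. Put $f_x:=F(x,\cdot)$ and $f_x^1:=\partial_xF(x,\cdot)$. The function
\begin{equation}\label{eq:V}
V(x):=4\Phi'(2x)+4\langle R_xf_x,f_x^1\rangle
+2\bigl(\langle R_xf_x,f_x\rangle-F(x,x)\bigr)^2
\end{equation}
is real-analytic on $[0,\infty)$ and in the limit point case at infinity. Its
Dirichlet spectral measure $\rho$ is given by $d\rho(k^2)=(2/\pi)k^2d\nu(k)$.
\end{lemma}

\begin{proof}
The operator $\mathsf F_x$ is compact. If $(I+\mathsf F_x)f=0$, then $Sf$ vanishes on
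the support of $\nu$ by \eqref{eq:rep}. Since $Sf$ has exponential type, Jensen's
formula gives $f=0$. Thus $R_x$ exists, and $K(x,\cdot):=-R_xf_x$ is the unique
solution of
\begin{equation}\label{eq:GL}
K(x,y)+F(x,y)+\int_0^xK(x,s)F(s,y)\,ds=0\qquad(0\le y\le x).
\end{equation}
After rescaling to $[0,1]$, this Fredholm equation depends analytically on $x$.
Hence $K$ is real-analytic. We have $K(x,x)=\langle R_xf_x,f_x\rangle-F(x,x)$, and
differentiating \eqref{eq:GL} gives $K_x(x,\cdot)=-R_x(f_x^1+K(x,x)f_x)$. It follows
that $2\frac d{dx}K(x,x)$ is the function \eqref{eq:V}.

Apply $\partial_x^2-\partial_y^2$ to \eqref{eq:GL}, and use $F_{xx}=F_{yy}$,
$F(x,0)=F(0,y)=0$ and uniqueness. This gives $K_{xx}-K_{yy}=VK$ and $K(x,0)=0$.
Therefore
\[
s(x,k^2):=\frac{\sin kx}k+\int_0^xK(x,y)\frac{\sin ky}k\,dy
\]
solves $-s''+Vs=k^2s$ with $s(0)=0$ and $s'(0)=1$.

Let $\mathsf K$ be the Volterra operator on $L^2(0,X)$ with kernel $K$. By
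\eqref{eq:GL}, the self-adjoint operator
$(I+\mathsf K)(I+\mathsf F_X)(I+\mathsf K^*)-I$ has a kernel supported in $y\ge x$, so
it vanishes. Together with \eqref{eq:rep}, this shows that
$f\mapsto\int f(x)s(x,\cdot)\,dx$ is an isometry into $L^2(\rho)$. On compactly
supported functions satisfying the Dirichlet condition, it turns \eqref{eq:H} into
multiplication by the spectral variable. In particular, \eqref{eq:H} is nonnegative
on these functions, so it is in the limit point case at infinity by Hartman's
theorem \cite{Har48}. These functions then form a core, and $\rho$ is the spectral
measure.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec3}

\subsection{An upper bound for a spectral gap}

\begin{proposition}\label{prop:gap}
Let $H$ be a realization of \eqref{eq:H} on $(a,b)$, and let $0<k<k'$. If $(k^2,k'^2)$
does not meet the spectrum of $H$, then every compact interval $I\subset(a,b)$
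satisfies
\begin{equation}\label{eq:gap}
(k'-k)|I|\le\pi+\frac1k\int_I|V|\,dx+\log\frac{k'}k .
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume that $[k^2,k'^2]$ lies in the resolvent set. Put
$y_1=y_-(\cdot,k^2)$ and $y_2=y_+(\cdot,k'^2)$. Let $\theta_1$, $\theta_2$ and
$\tilde\theta_2$ be continuous arguments of
\[
y_1'+iky_1,\qquad y_2'+ik'y_2,\qquad y_2'+iky_2,
\]
respectively, with $\theta_2$ and $\tilde\theta_2$ in the same quadrant. Then
\[
\theta_1'=k-\frac Vk\sin^2\theta_1,\qquad
\theta_2'=k'-\frac V{k'}\sin^2\theta_2 .
\]
Thus $\theta_2-\theta_1$ increases over $I$ by at least $(k'-k)|I|-k^{-1}\int_I|V|$.

Since $|\partial_r\arctan(e^rt)|\le1/2$ for real $r$ and $t$, we have
$|\tilde\theta_2-\theta_2|\le\frac12\log(k'/k)$. By Lemma~\ref{lem:glue},
$\tilde\theta_2-\theta_1$ never lies in $\pi\mathbb Z$, so its increment over $I$ is
less than $\pi$. These three facts give \eqref{eq:gap}.
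\end{proof}

\subsection{Potentials of exponential growth}\label{sec3_2}

We prove Theorem~\ref{thm1}. We may assume that $\kappa(V)<\infty$. Fix
$\kappa>\kappa(V)$, and apply Proposition~\ref{prop:gap} with
\[
k=t_n,\qquad k'=t_{n+1},\qquad I=[1,1+\kappa^{-1}\log k].
\]
Then $\int_I|V|=o(k)$ and $\log(k'/k)\le(k'-k)/k$. Hence
\[
(t_{n+1}-t_n)\Bigl(\frac{\log t_n}\kappa-\frac1{t_n}\Bigr)\le\pi+o(1).
\]
Thus $\Lambda\le\kappa/2$. Letting $\kappa$ decrease to $\kappa(V)$ proves the
theorem. \hfill$\Box$

\medskip

Suppose only that, for every large $E$ in the spectrum, $\sqrt E$ lies within
$2\pi\eta/\log t_n$ of some $t_n$. The same argument, applied to the shortened gaps,
gives $\kappa(V)\ge2\Lambda-4\eta$. For $\eta=1/2$ this still exceeds $4.36$.

\subsection{Potentials comparable to a single well}

We prove Theorem~\ref{thm2}. Suppose that a realization has the spectrum
\eqref{eq:list}. Let $J(E)$ be the interval $\{W\le E\}$, and put $E_T=C(T^2+C)$.
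We have $V\ge-C$ everywhere and $V>T^2$ outside $J(E_T)$. Compare with the Neumann
problem on $J(E_T)$. By the min--max principle, the Friedrichs realization has at
most $1+\pi^{-1}|J(E_T)|\sqrt{T^2+C}$ eigenvalues below $T^2$. Any other realization
has at most two more. Since the number of these eigenvalues is asymptotic to
$(T/2\pi)\log T$, we obtain
\[
|J(E)|\ge\bigl(\tfrac14-o(1)\bigr)\log E\qquad(E\to\infty).
\]

Fix $0<\epsilon<1/4$. For large $k=t_n$, the interval $J(k^{1-\epsilon})$ contains a
compact interval $I$ of length $(1/4-\epsilon)\log k$. On it,
$\int_I|V|\ll k^{1-\epsilon}\log k$. Proposition~\ref{prop:gap} now gives
$\Lambda\le2/(1-4\epsilon)$. For small $\epsilon$ this contradicts $\Lambda>3.18$.
\hfill$\Box$

\section{Proof of Theorem~\ref{thm3}}\label{sec4}

For a Dirac operator, even a bounded potential can reflect strongly at a single
high frequency. We therefore estimate all gaps together.

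\subsection{A Plancherel inequality}

For $k\in\C$, the eigenvalue equation is
\begin{equation}\label{eq:ZS}
u'=iku-iqv,\qquad v'=-ikv+i\bar qu .
\end{equation}
Let $(u_1,v_1)$ and $(u_2,v_2)$ be the solutions with initial values $(0,1)$ and
$(1,0)$. Fix $\ell>0$, and put
\[
a(k)=e^{ik\ell}v_1(\ell,k),\qquad b(k)=e^{ik\ell}v_2(\ell,k),\qquad
M=\int_0^\ell|q|^2dx .
\]
Every solution satisfies $(|v|^2-|u|^2)'=2(\im k)(|u|^2+|v|^2)$. Hence $a$ has no
zeros in $\im k\ge0$. For real $k$, the system is invariant under
$(u,v)\mapsto(\bar v,\bar u)$, and therefore $|a|^2-|b|^2=1$. Define
\[
d(k)^2:=|1-1/a(k)|^2+|b(k)/a(k)|^2=2\re\bigl(1-1/a(k)\bigr)\qquad(k\in\R).
\]
The following is a variant of the first trace identity for the Zakharov--Shabat
system; see \cite{FT87}.

\begin{lemma}\label{lem:planch}
We have $\int_\R d(k)^2dk\le\pi M$.
\end{lemma}

\begin{proof}
Suppose first that $q\in C_c^\infty(0,\ell)$. The function $A=e^{ikx}v_1$ satisfies
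\[
A(x)=1+\int_0^x\overline{q(y)}\int_0^ye^{2ik(y-s)}q(s)A(s)\,ds\,dy .
\]
Two integrations by parts give $a(k)=1+iM/(2k)+O(|k|^{-2})$, uniformly in
$\im k\ge0$. Integrating $1-1/a$ around a large half-disc yields
$\int_\R\re(1-1/a)\,dk=\pi M/2$. For general $q$, approximate in $L^2(0,\ell)$ and
apply Fatou's lemma.
\end{proof}

\subsection{The total length of the large gaps}

\begin{proposition}\label{prop:dirac}
Let $0<\eta\le1/2$. Any family of disjoint bounded open intervals in the resolvent
set of $D$, each of length at least $(1+2\eta)\pi/\ell$, has total length at most
$8\pi\eta^{-3}M$.
\end{proposition}

\begin{proof}
For real $k$, the solution of \eqref{eq:ZS} with initial value
$(e^{i\alpha},e^{-i\alpha})$ has the form $(re^{i\theta},re^{-i\theta})$ with $r>0$,
where
\[
\theta'=k-\re(qe^{-2i\theta}),\qquad\theta(0)=\alpha .
\]
Hence $\theta(k):=\theta(\ell,k)$ is continuous and increasing in $k$. Moreover,
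\[
r(\ell,k)\,e^{-i(\theta(k)-\alpha-k\ell)}=a\,(1+e^{2i\alpha}b/a).
\]
Since $|\arg(1+w)|\le\pi|w|/2$ for $|w|<1$, it follows that
\begin{equation}\label{eq:phase}
\operatorname{dist}\bigl(\theta(k)-\alpha-k\ell,\,2\pi\mathbb Z\bigr)\le\pi d(k).
\end{equation}
(This is trivial if $d(k)\ge1$.)

Let $J$ be an interval of the family, put $h=(1+\eta)\pi/\ell$, and suppose that
$k,k+h\in J$. The solution $y_+(\cdot,k)$ is unique up to a constant factor, so by
symmetry its two components have equal modulus. If $\theta(k+h)-\theta(k)\ge\pi$, then
$e^{2i\theta(E)}$ takes every value of modulus one as $E$ runs over $[k,k+h]$. This
contradicts Lemma~\ref{lem:glue} at the point $\ell$. Hence
\[
-(1+\eta)\pi\le\theta(k+h)-\theta(k)-h\ell\le-\eta\pi .
\]
The middle expression has distance at least $\eta\pi$ from $2\pi\mathbb Z$. By
\eqref{eq:phase}, we get $d(k)+d(k+h)\ge\eta$, and so $d(k)^2+d(k+h)^2\ge\eta^2/2$.

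The admissible $k$ form a set of measure $|J|-h\ge\eta|J|/2$. Therefore
$2\int_Jd^2\,dk\ge\eta^3|J|/4$. Now sum over $J$ and use Lemma~\ref{lem:planch}.
\end{proof}

\subsection{Completion of the proof}

Fix $0<\mu<(105/4)^{1/4}$ and small $\eta,\epsilon>0$. For large $\ell$, define $T$ by
$2\pi\mu/\log T=(1+2\eta)\pi/\ell$. Lemma~\ref{lem:hall} and
Proposition~\ref{prop:dirac} give
\[
8\pi\eta^{-3}\int_0^\ell|q|^2dx\ge T^{1-\epsilon}
=\exp\Bigl(\frac{2\mu(1-\epsilon)}{1+2\eta}\,\ell\Bigr).
\]
Since $2(105/4)^{1/4}=420^{1/4}$, the first assertion follows. If the spectrum of $D$
is $\mathcal Z$, then RH holds by self-adjointness. The second assertion follows
because $2\cdot2.26<420^{1/4}$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm4}}\label{sec5}

We choose a measure $\nu$ on $\{k_n\}$ which, above height $T$, integrates functions
of exponential type $O(1/G(T))$ almost exactly as Lebesgue measure does. On an
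interval of length $c_0/G(T)$, the resulting potential is then close to one whose
spectral measure is free at high energies. Potentials of the latter kind satisfy an
a priori bound. In this section, implied constants are absolute.

\subsection{Positive quadrature formulas}

The duality argument in the next lemma follows Mhaskar, Narcowich and Ward
\cite{MNW01}.

\begin{lemma}\label{lem:quad}
There is an absolute constant $A\ge1$ with the following property. Let $Y\subset\R$
be locally finite and unbounded in both directions, with consecutive points at
distance at most $g$. For $y\in Y$, let $I_y$ be the interval of points for which $y$
is a nearest point of $Y$. Then there are weights $w_y$ with
$\frac12|I_y|\le w_y\le\frac32|I_y|$ such that $Q(f):=\sum_yw_yf(y)-\int_\R f$ satisfies
\begin{equation}\label{eq:quad}
|Q(f)|\le2(Ag)^m\|f^{(m)}\|_1+2(Ag)^{m+1}\|f^{(m+1)}\|_1
\end{equation}
for all $f\in C_c^\infty(\R)$ and all $m\ge1$.
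\end{lemma}

\begin{proof}
If $f,f'\in L^1$, then
\begin{equation}\label{eq:cells}
\sum_y\int_{I_y}|f(k)-f(y)|\,dk\le g\|f'\|_1 .
\end{equation}
Let $\mathcal B$ be the space of real $f\in L^1$ whose Fourier transform is supported
in $[-1/(3g),1/(3g)]$. Bernstein's inequality gives $g\|f'\|_1\le\|f\|_1/3$ on
$\mathcal B$. By \eqref{eq:cells},
\[
\Bigl|\int f-\sum_y|I_y|f(y)\Bigr|\le\frac13\|f\|_1\le\frac12\sum_y|I_y||f(y)|
\qquad(f\in\mathcal B).
\]
By the Hahn--Banach theorem, the functional on the left equals
$\sum_y\epsilon_y|I_y|f(y)$ for some $\epsilon_y\in[-1/2,1/2]$. Put
$w_y=(1+\epsilon_y)|I_y|$. Then $Q$ vanishes on $\mathcal B+i\mathcal B$, and
\eqref{eq:cells} gives
\begin{equation}\label{eq:crude}
|Q(f)|\le2\|f\|_1+2g\|f'\|_1
\end{equation}
whenever $f,f'\in L^1$.

Fix a Schwartz function $\sigma$ with integral one and Fourier transform supported in
$[-1/3,1/3]$. Let $P$ be convolution with $g^{-1}\sigma(\cdot/g)$. Then
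$\|(I-P)f\|_1\le Ag\|f'\|_1$ with $A=\max(1,\int|y\sigma(y)|\,dy)$. Also
$f-(I-P)^mf\in\mathcal B+i\mathcal B$. Applying \eqref{eq:crude} to $(I-P)^mf$ proves
\eqref{eq:quad}.
\end{proof}

\subsection{The spectral measure}

Fix a smooth probability density $\vartheta$ supported in $[-1,1]$. Put
$\vartheta_h=h^{-1}\vartheta(\cdot/h)$, $B=\|\vartheta'\|_1\ge1$, and
$\delta=1/(16eAB)$. Choose $T_1\ge\max(k_1,4/\delta)$ with $G(T_1)\le1$, and set
\[
T_j=2^{j-1}T_1,\qquad g_j=G(T_j),\qquad N_j=T_j/g_j,\qquad
m_j=\lfloor\delta N_j\rfloor,\qquad m_0=m_1 .
\]
We use the classical cutoff functions obtained by repeated convolution
\cite[Section 1.4]{Ho83}:
\[
\chi_j:=\mathbf 1_{(-\infty,3T_j/2]}*\vartheta_{T_j/(4m)}^{*m}
*\vartheta_{T_j/(4m')}^{*m'},\qquad m=m_j+1,\quad m'=m_{j-1}+1 .
\]
Then $0\le\chi_j\le1$, with $\chi_j=1$ on $(-\infty,T_j]$ and $\chi_j=0$ on
$[2T_j,\infty)$. Thus $\varphi_j:=\chi_{j+1}-\chi_j$ is nonnegative and supported in
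$[T_j,4T_j]$. Both $\chi_j$ and $\chi_{j+1}$ contain a group of $m_j+1$ equal
convolution factors. Placing at most one derivative on each of these gives
\begin{equation}\label{eq:cut}
\|\varphi_j^{(r)}\|_\infty\le2\Bigl(\frac{4B(m_j+1)}{T_j}\Bigr)^r
\le2\Bigl(\frac{8B\delta}{g_j}\Bigr)^r\qquad(0\le r\le m_j+1).
\end{equation}

Let $Y_j$ consist of the last $k_n\le T_j$, all later $k_n$, and an arithmetic
progression of step $g_j$ continuing this set to the left. Let
$\nu_j=\sum w_y\delta_y$ be the measure that Lemma~\ref{lem:quad} provides for $Y_j$
and $g_j$. Then $\varphi_j\nu_j$ is carried by $\{k_n\}$ and has mass at most $6T_j$.
Let $\nu_0$ be the uniform probability measure on $\{k_n\mid k_n\le2T_1\}$. On
$(0,\infty)$, define
\[
\nu:=\nu_0+\sum_{j\ge1}\varphi_j\nu_j,\qquad
\nu^J:=\nu_0+\sum_{1\le j<J}\varphi_j\nu_j+(1-\chi_J)\,dk .
\]
The support of $\nu$ is exactly $\{k_n\}$. The signed measure
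\[
\nu^J-dk=\nu_0-\chi_1\,dk+\sum_{1\le j<J}\varphi_j(\nu_j-dk)
\]
is carried by $(0,2T_J]$ and has total variation at most $9T_J$. By Plancherel's
theorem, $\nu^J$ is represented by
\[
\Phi_J(t):=\frac1\pi\int_0^\infty\cos kt\,(d\nu^J(k)-dk).
\]

For $t\in\C$ with $|t|\le\delta/(8g_j)$, put $f(k)=\varphi_j(k)\cos kt$. We have
$|t|+8B\delta/g_j\le1/(eAg_j)$. Hence \eqref{eq:cut} and Leibniz's rule give
\[
\|f^{(r)}\|_1\le6T_je^{\delta N_j/2}(eAg_j)^{-r}\qquad(r\le m_j+1).
\]
Applying \eqref{eq:quad} with $m=m_j$, we obtain
\[
|\Phi_{j+1}(t)-\Phi_j(t)|\ll T_je^{-\delta N_j/2}\qquad(|t|\le\delta/(8g_j)).
\]
Since $g_j$ decreases to zero, $N_{j+1}\ge2N_j$ and $\delta N_j\ge4$, the functions
$\Phi_J$ converge locally uniformly to an even entire function $\Phi$, and
\begin{equation}\label{eq:tail}
|\Phi(t)-\Phi_J(t)|\ll T_Je^{-\delta N_J/2}\qquad(|t|\le\delta/(8g_J)).
\end{equation}
The measures $\nu^J$ agree with $\nu$ on $(0,T_J]$ and have linear growth, uniformly
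in $J$. We may therefore pass to the limit in \eqref{eq:rep}, and $\Phi$ represents
$\nu$.

Let $V$ and $V_J$ be the potentials that Lemma~\ref{lem:GL} attaches to $\nu$ and
$\nu^J$. Then $V$ is real-analytic and has Dirichlet spectrum $\{k_n^2\}$. It remains
to prove \eqref{eq:upper}.

\subsection{An a priori bound}

Bounds of the following kind are known for reflectionless operators on the whole
line; see \cite{Ma91,HMR16}. Our potentials need not be restrictions of such
operators, so we give a direct proof.

\begin{proposition}\label{prop:apriori}
In the setting of Lemma~\ref{lem:GL}, suppose that $\nu-dk$ is carried by $(0,T]$ and
has total variation at most $5T$. Then $|V(x)|\le72T^2$ for all $x\ge0$.
\end{proposition}

\begin{proof}
Let $\rho_0$ be the spectral measure for the zero potential, and put
\[
h(z)=\int\frac{d(\rho-\rho_0)(\lambda)}{\lambda-z}.
\]
The measure $\rho-\rho_0$ is carried by $[0,T^2]$ and has total variation at most
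$4T^3$. The Weyl function is determined by $\rho$ and by the asymptotic formula
$m(z)=i\sqrt z+o(1)$ as $z\to i\infty$ \cite[Chapter 9]{Te14}. Hence
$m(z)=i\sqrt z+h(z)$.

Let $c(x,z)$ and $s(x,z)$ be the solutions with initial values $(1,0)$ and $(0,1)$.
For $z=k^2$ with $|k|>T$, put
\[
e_\pm:=c+(h(z)\pm ik)s,\qquad p(x,z):=e_+e_-=(c+hs)^2+zs^2 .
\]
Then $p$ is analytic in $|z|>T^2$ and real for real $z$. We have
$e_+'e_--e_+e_-'=2ik$, and $e_+$ is the square integrable solution when $\im k>0$.
We claim that
\begin{equation}\label{eq:omit}
p(x,z)\notin(-\infty,0]\qquad(x\ge0,\ |z|>9T^2).
\end{equation}

Suppose first that $\im z>0$, and take $k$ in the first quadrant. Then
$\im(e_+'\bar e_+)=\im z\int_x^\infty|e_+|^2>0$. Since $|k|>3T$,
\[
|\im h(z)|\le\frac{4T^3\im z}{(|k|^2-T^2)^2}
\le\frac{8T^3|k|}{(|k|^2-T^2)^2}\re k<\re k .
\]
It follows that
\[
\im(-e_-'\bar e_-)=\re k-\im h(z)+\im z\int_0^x|e_-|^2>0 .
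\]
Thus $p\ne0$, and $2ik/p=e_+'/e_+-e_-'/e_-$ has positive imaginary part. Hence
$\re(k/p)>0$, which excludes $p<0$. The case $\im z<0$ follows by conjugation.

If $z>9T^2$, then $e_-=\bar e_+$ and the Wronskian is nonzero, so $p>0$. Finally, let
$k=iy$ with $y>3T$. Since the Dirichlet operator is nonnegative, neither $e_+$ nor
$s$ vanishes on $(0,\infty)$, and both are positive there. So $e_-=e_++2ys>0$, and
again $p>0$. This proves \eqref{eq:omit}.

By \eqref{eq:omit}, the principal square root $\sqrt p$ is analytic and has positive
real part in $|z|>9T^2$. It therefore extends analytically to $z=\infty$, where its
real part is still positive. Write $p=p_0(x)+p_1(x)z^{-1}+\cdots$. The coefficients
are Cauchy integrals, so the series may be differentiated in $x$. As a product of two
solutions with Wronskian $\pm2ik$, the function $p$ satisfies
\[
2pp''-(p')^2-4(V-z)p^2=4z .
\]
The coefficient of $z$ gives $p_0^2=1$, and so $p_0=1$. The constant term gives
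$p_1=V/2$. Thus $\sqrt p=1+V(x)/(4z)+\cdots$. Carath\'eodory's coefficient inequality
for functions with positive real part yields $|V(x)|/4\le2\cdot9T^2$.
\end{proof}

\subsection{Completion of the proof}

Proposition~\ref{prop:apriori} with $T=2T_J$ gives
\begin{equation}\label{eq:VJ}
|V_J(x)|\le288\,T_J^2\qquad(x\ge0).
\end{equation}
We compare $V$ with $V_J$ on $0<x\le X:=c_0/g_J$, where $c_0\le\delta/32$ is still to
be chosen. Write $N=N_J$. Then $T_J\le N$, $X\le N$ and $T_JX=c_0N$. By
\eqref{eq:tail} and Cauchy's estimate, on $[-2X,2X]$ we have
\begin{equation}\label{eq:diff}
|\Phi_J|+|\Phi_J'|\ll N^2,\qquad
|\Phi-\Phi_J|+|\Phi'-\Phi_J'|\ll Ne^{-\delta N/2}.
\end{equation}

We use the following theorem of Kovrijkine \cite[Theorem 1]{Ko01}. Suppose that a
measurable set $\Omega\subset\R$ occupies at least half of every interval of length
$L$, and that the Fourier transform of $\psi\in L^2(\R)$ is supported in an interval of
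length $L'$. Then $\|\psi\|_{L^2(\Omega)}\ge e^{-C(LL'+1)}\|\psi\|_2$ with an absolute
constant $C$.

Apply this with $\psi=Sf$ for $f\in L^2(0,x)$, and with $\Omega=\{|k|>2T_J\}$,
$L=8T_J$ and $L'=2X$. Since $\nu^J=dk$ on $(2T_J,\infty)$, it follows from
\eqref{eq:rep} that the operator $R_x^J$ attached to $\nu^J$ satisfies
\[
\|R_x^J\|\ll e^{C_1c_0N},
\]
where $C_1$ is absolute. Now fix $c_0=\min(\delta/32,\delta/(12C_1))$. By
\eqref{eq:diff}, the two Gelfand--Levitan operators differ by $O(N^2e^{-\delta N/2})$
in norm. For large $J$, the resolvent identity gives
\[
\|R_x\|\le2\|R_x^J\|,\qquad\|R_x-R_x^J\|\ll N^2e^{(2C_1c_0-\delta/2)N}.
\]
The right-hand side of \eqref{eq:V} is at most quadratic in $R_x$. Its other
ingredients, and their differences from those for $V_J$, are controlled by
\eqref{eq:diff}. Hence
\[
|V(x)-V_J(x)|\ll N^{O(1)}e^{(3C_1c_0-\delta/2)N}\le N^{O(1)}e^{-\delta N/4}
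\qquad(0\le x\le X).
\]
For large $J$, this and \eqref{eq:VJ} give $|V|\le289T_J^2$ on $[0,c_0/g_J]$.

Given a large $T$, choose $J$ with $T\le T_J<2T$. Then $c_0/G(T)\le c_0/g_J$ and
$289T_J^2\le1200T^2$. This proves \eqref{eq:upper}. \hfill$\Box$

\section{Proof of Corollary~\ref{cor5}}\label{sec6}

Assume RH and the simplicity of the zeros. By \eqref{eq:litt}, Theorem~\ref{thm4}
applies to $k_n=t_n$ and provides a Hilbert--P\'olya potential $V_*$. Since
$G(T)\ll1/\log\log T$, the bound \eqref{eq:upper} gives
$|V_*(x)|\le\exp\exp(O(x+1))$.

Suppose that $\Lambda<\Lambda'<\infty$. Then $G(T)\le2\pi\Lambda'/\log T$ for large $T$.
Taking $\log T=2\pi\Lambda'x/c_0$ in \eqref{eq:upper} gives
$\kappa(V_*)\le4\pi\Lambda'/c_0$. Together with Theorem~\ref{thm1}, this proves the
inequalities for $\kappa$. The equivalence of (1) and (2) follows, because the
existence of a Hilbert--P\'olya potential implies RH and simplicity.

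Similarly, if $0<\beta'<\beta$, then $G(T)\le(\log T)^{-\beta'}$ for large $T$. Taking
$\log T=(x/c_0)^{1/\beta'}$ gives $\omega(V_*)\le1/\beta'$. Hence
$\omega(V_*)\le1/\beta$, which is trivial if $\beta=0$.

Conversely, let $V$ be any Hilbert--P\'olya potential and let $\beta'>\beta$. Put
$\ell_n=5/(t_{n+1}-t_n)$, which tends to infinity. Proposition~\ref{prop:gap} with
$I=[1,1+\ell_n]$ shows that
\[
\int_1^{1+\ell_n}|V|\,dx\ge t_n
\]
for large $n$. For infinitely many $n$ we have $\ell_n\le5(\log t_n)^{\beta'}$.
Therefore $\omega(V)\ge1/\beta'$, and so $\omega(V)\ge1/\beta$. \hfill$\Box$

\section{Heuristic considerations on the order of growth}\label{sec7}

Nothing in this section is used above, and its conclusion is conjectural.
Ben Arous and Bourgade \cite{BB13} determined the size of the largest gaps between
eigenvalues of random unitary matrices. Transferred to $\zeta(s)$, their result
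predicts that the largest gap between ordinates in $[T,2T]$ has order
$(\log T)^{-1/2}$. This would give $\Lambda=\infty$ and $\beta=1/2$. By
Corollary~\ref{cor5}, every Hilbert--P\'olya potential would then have order at least
two, and order two would be attained. The size to be expected of the smallest such
potential is therefore $\exp(x^{2+o(1)})$, in place of the $e^{4x}$ of P\'olya's model.

\begin{thebibliography}{99}

\bibitem{BB13}
G. Ben Arous, P. Bourgade,
Extreme gaps between eigenvalues of random matrices,
{\it Ann. Probab.} {\bf 41} (2013), 2648--2681.

\bibitem{BM18}
H. M. Bui, M. B. Milinovich,
Gaps between zeros of the Riemann zeta-function,
{\it Q. J. Math.} {\bf 69} (2018), 403--423.

\bibitem{Co88}
J. B. Conrey,
The fourth moment of derivatives of the Riemann zeta-function,
{\it Quart. J. Math. Oxford} (2) {\bf 39} (1988), 21--36.

\bibitem{DP26}
B. Durkan, A. Pearce-Crump,
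Small and large gaps between zeros of Dirichlet $L$-functions,
arXiv:2610.28527.

\bibitem{FT87}
L. D. Faddeev, L. A. Takhtajan,
Hamiltonian methods in the theory of solitons,
{\it Springer, Berlin}, 1987.

\bibitem{GL51}
I. M. Gelfand, B. M. Levitan,
On the determination of a differential equation from its spectral function,
{\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 15} (1951), 309--360.

\bibitem{GST96}
F. Gesztesy, B. Simon, G. Teschl,
Zeros of the Wronskian and renormalized oscillation theory,
{\it Amer. J. Math.} {\bf 118} (1996), 571--594.

\bibitem{Ha99}
R. R. Hall,
The behaviour of the Riemann zeta-function on the critical line,
{\it Mathematika} {\bf 46} (1999), 281--313.

\bibitem{HLP}
G. H. Hardy, J. E. Littlewood, G. P\'olya,
Inequalities, second edition,
{\it Cambridge University Press}, 1952.

\bibitem{Har48}
P. Hartman,
Differential equations with non-oscillatory eigenfunctions,
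{\it Duke Math. J.} {\bf 15} (1948), 697--709.

\bibitem{Ho83}
L. H\"ormander,
The analysis of linear partial differential operators I,
{\it Springer, Berlin}, 1983.

\bibitem{HMR16}
I. Hur, M. McBride, C. Remling,
The Marchenko representation of reflectionless Jacobi and Schr\"odinger operators,
{\it Trans. Amer. Math. Soc.} {\bf 368} (2016), 1251--1270.

\bibitem{Ko01}
O. Kovrijkine,
Some results related to the Logvinenko--Sereda theorem,
{\it Proc. Amer. Math. Soc.} {\bf 129} (2001), 3037--3047.

\bibitem{La09}
J. C. Lagarias,
The Schr\"odinger operator with Morse potential on the right half-line,
{\it Commun. Number Theory Phys.} {\bf 3} (2009), 323--361.

\bibitem{Mac17}
R. S. MacKay,
Towards a spectral proof of Riemann's hypothesis,
arXiv:1708.00440.

\bibitem{Ma91}
V. A. Marchenko,
The Cauchy problem for the KdV equation with non-decreasing initial data,
in {\it What is integrability?}, 273--318, Springer, Berlin, 1991.

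\bibitem{MNW01}
H. N. Mhaskar, F. J. Narcowich, J. D. Ward,
Spherical Marcinkiewicz--Zygmund inequalities and positive quadrature,
{\it Math. Comp.} {\bf 70} (2001), 1113--1130.

\bibitem{Mo73}
H. L. Montgomery,
The pair correlation of zeros of the zeta function,
{\it Proc. Sympos. Pure Math.} {\bf 24} (1973), 181--193.

\bibitem{Po26}
G. P\'olya,
Bemerkung \"uber die Integraldarstellung der Riemannschen $\xi$-Funktion,
{\it Acta Math.} {\bf 48} (1926), 305--317.

\bibitem{Ra18}
R. Rahm,
Weyl asymptotics for perturbations of Morse potential and connections to the
Riemann zeta function,
arXiv:1811.04915.

\bibitem{Si14}
G. Sierra,
The Riemann zeros as energy levels of a Dirac fermion in a potential built from
the prime numbers in Rindler spacetime,
{\it J. Phys. A} {\bf 47} (2014), 325204.

\bibitem{Te14}
G. Teschl,
Mathematical methods in quantum mechanics, second edition,
{\it American Mathematical Society, Providence}, 2014.

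\bibitem{Ti86}
E. C. Titchmarsh,
The theory of the Riemann zeta-function, second edition, revised by
D. R. Heath-Brown,
{\it Oxford University Press}, 1986.

\end{thebibliography}

\end{document}
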